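\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\bz}{\mathbb{Z}}
\newcommand{\br}{\mathbb{R}}
\newcommand{\bc}{\mathbb{C}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Exponential Riesz sequences for fractal measures]{An elementary construction of exponential Riesz sequences of maximal Beurling dimension for fractal measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dutkay, Emami and Lai proved that self-similar measures with integer data and no overlap admit exponential Riesz sequences of maximal Beurling dimension. We give a short, self-contained proof. The frequencies are selected by maximizing a product of two determinants, and no form of the Kadison--Singer or restricted invertibility theorems is assumed. The resulting sequences have Riesz bounds as close to $1$ as desired and positive upper Beurling density at the critical exponent. We also give brief proofs of the theorems of the same authors on the exactness of frame and Riesz sequence towers.
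\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\mu$ be a Borel probability measure on $\br^d$. For $\Lambda\subset\br^d$, write $e_\lambda(x)=e^{2\pi i\ip{\lambda}{x}}$ and $E(\Lambda)=\{e_\lambda:\lambda\in\Lambda\}$. One calls $\mu$ \emph{spectral} when some $E(\Lambda)$ is an orthonormal basis of $L^2(\mu)$. When there is no such basis, one looks instead for exponential frames, which retain completeness, or for large exponential Riesz sequences, which retain independence.

\medskip

These questions go back to Fuglede \cite{Fug74}. Jorgensen and Pedersen \cite{JP98} found that the one-fourth Cantor measure is spectral while the middle-third Cantor measure is not. Strichartz \cite{Str00} asked whether the latter has an exponential frame, and de Dios Pont, Liehr and Taylor \cite{DLT26} recently showed that it does not. Riesz sequences behave differently. Their Beurling dimension cannot exceed the dimension of the measure \cite{DHSW11}, but Dutkay, Han and Weber \cite{DHW11} showed that it can be positive, and Dutkay, Emami and Lai \cite{DEL21} showed that the upper bound is attained.

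\medskip

As in \cite{DEL21}, we work with weakly convergent infinite convolutions
\begin{equation}\label{eq_mu}
\mu=\delta_{\bR_1^{-1}B_1}*\delta_{\bR_2^{-1}B_2}*\cdots,\qquad \bR_n=R_n\cdots R_1 .
\end{equation}
Here the $R_j$ are expanding integer matrices, the digit sets $B_j\subset\bz^d$ are finite with $0\in B_j$ and $\#B_j\ge2$, and $\delta_A$ is the uniform probability measure on $A$. The measure is self-similar if $B_j=B$ and $R_j=\rho O$ for all $j$, with $\rho>1$ and $O$ orthogonal.

\medskip

\noindent\textbf{Main result and organization of the paper.}
Our goal is a simpler proof of the final theorem of \cite{DEL21} (Theorem 5.8, in the numbering of the arXiv version): \emph{a self-similar measure with no overlap admits an exponential Riesz sequence of Beurling dimension $\log_\rho\#B$.} The original proof selects frequencies by the $R_\epsilon$ form of the Kadison--Singer theorem \cite{MSS15}; as noted there, the Bourgain--Tzafriri theorem \cite{BT87} would also do. The selected sets are multiplied together in a tower. This requires a concatenation theorem, a passage to the limit measure, summable errors, and an estimate of the frequencies lost to those errors. The matching upper bound is quoted from \cite{DHSW11}.

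\smallskip

In Section 2, we prove the selection step directly (Lemma \ref{lem_select}). We take a subset that maximizes a product of two determinants, and compare it with the subsets obtained by deleting or adding one element.

\smallskip

In Section 3, we apply this lemma in $L^2(\mu)$ itself, with the same $\epsilon$ at every scale, and take a union of translates of the selected sets. No tower is needed. This gives infinite Riesz sequences for the measures \eqref{eq_mu} (Theorem \ref{thm_general}, which contains \cite[Theorem 5.4]{DEL21}) and the main result (Theorem \ref{thm_main}). The whole proof uses only elementary linear algebra and Parseval's identity on a finite group. It also gives more than the original statement: the Riesz bounds are $1\pm\epsilon$, and the upper Beurling density at the critical exponent is positive.

\smallskip

In Section 4, which is not needed for the main result, we give short proofs of the remaining theorems of \cite{DEL21}, on towers and their exactness.

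\section{Riesz sequences and Gram matrices}

A family $\{u_i\}_{i\in I}$ in a Hilbert space is a \emph{Riesz sequence} with bounds $0<C\le D$ if
\[
C\sum|c_i|^2\le\Big\|\sum c_iu_i\Big\|^2\le D\sum|c_i|^2
\]
for all finitely supported $(c_i)$. If only the upper inequality is required, it is a \emph{Bessel sequence} with bound $D$. By taking adjoints, this is equivalent to $\sum|\ip{f}{u_i}|^2\le D\|f\|^2$ for all $f$. A Bessel sequence is a \emph{frame} with bounds $C,D$ if also $\sum|\ip{f}{u_i}|^2\ge C\|f\|^2$ for all $f$.

Let $G=(\ip{u_j}{u_i})_{i,j\in I}$ be the Gram matrix. For any matrix $A$, we write $A_S$ for the principal submatrix indexed by $S$, and $\|A\|$ for the operator norm.

\begin{definition}
Let $0<\epsilon<1$. A finite set $S\subset I$ is \emph{$\epsilon$-admissible} if $\|G_S-\Id\|<\epsilon$.
\end{definition}

In this case $\{u_i\}_{i\in S}$ is a Riesz sequence with bounds $1-\epsilon$, $1+\epsilon$. The empty set is $\epsilon$-admissible, and so is every subset of an $\epsilon$-admissible set. The empty matrix has determinant $1$.

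\begin{lemma}\label{lem_select}
Let $\{u_i\}_{i\in I}$ be a finite nonempty family of unit vectors with Bessel bound $D$, and let $0<\epsilon<1$. Then there is an $\epsilon$-admissible set $S\subset I$ with
\[
\#S\ge\frac{\epsilon^2}{33D}\,\#I .
\]
\end{lemma}

\begin{proof}
Put $A^\pm=2\,\Id\pm\frac2\epsilon(G-\Id)$. Both matrices have all diagonal entries equal to $2$, and $S$ is $\epsilon$-admissible exactly when $A_S^+$ and $A_S^-$ are positive definite. Among the $\epsilon$-admissible sets, choose $S$ to maximize
\[
\det A_S^+\cdot\det A_S^-,
\]
and let $W=(A_S^+)^{-1}+(A_S^-)^{-1}$.

Recall the Schur complement formula: if $A$ is positive definite, then
\begin{equation}\label{eq_schur}
\det\begin{pmatrix}A&v\\ v^*&2\end{pmatrix}=(2-v^*A^{-1}v)\det A,
\end{equation}
and the bordered matrix is positive definite if and only if $v^*A^{-1}v<2$.

\smallskip

\emph{Deleting an element.} For $i\in S$, let $p^\pm=\det A^\pm_S/\det A^\pm_{S\setminus\{i\}}$. By \eqref{eq_schur}, $0<p^\pm\le2$, and by maximality, $p^+p^-\ge1$. So both $p^+$ and $p^-$ are at least $1/2$. By Cramer's rule, $W_{ii}=1/p^++1/p^-\le4$. Hence
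\[
\tr W\le4\,\#S .
\]

\emph{Adding an element.} For $j\in I$, let $g_j$ be the column vector $(G_{ij})_{i\in S}$. Suppose that $j\notin S$ and $\frac4{\epsilon^2}g_j^*Wg_j<1$. Then both numbers $\frac4{\epsilon^2}g_j^*(A_S^\pm)^{-1}g_j$ are less than $1$. By \eqref{eq_schur} with $v=\pm\frac2\epsilon g_j$, the set $S\cup\{j\}$ is $\epsilon$-admissible and both determinants increase, contrary to maximality. Hence
\[
1\le\frac4{\epsilon^2}\,g_j^*Wg_j\qquad(j\notin S).
\]

We sum this over $j$. Since $0\le G\le D\,\Id$, we have $\sum_{j\in I}g_jg_j^*=(G^2)_S\le D\,G_S\le2D\,\Id$. Therefore
\[
\#I-\#S\le\frac4{\epsilon^2}\tr\big(W(G^2)_S\big)\le\frac{8D}{\epsilon^2}\tr W\le\frac{32D}{\epsilon^2}\,\#S .
\]
As $D\ge1$, the lemma follows.
\end{proof}

\begin{remark}
Apart from the constant, the statement of Lemma \ref{lem_select} is known. It is the two-sided form of the restricted invertibility principle of Bourgain and Tzafriri \cite{BT87,BT91}; see \cite{Ver06}. The closest earlier proofs build $S$ one element at a time. Spielman and Srivastava \cite{SS12} obtain the lower Riesz bound with a moving barrier, Youssef \cite{You14} obtains both bounds with two barriers, and Chr\'etien and Darses \cite{CD15} track the individual singular values. Our matrices $A^\pm$ play the role of two barriers, but they stay fixed and there is no iteration. Choosing a submatrix of maximal volume is also a classical device; see \cite{GE96} and, in the context of restricted invertibility, \cite{NY17}. We have not found the argument above in the literature.
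\end{remark}

\section{Existence of exponential Riesz sequences}

\subsection{Infinite convolution measures}
Let $\mu$ be as in \eqref{eq_mu}. Write $\mu=\mu_n*\mu_{>n}$, where $\mu_n$ is the convolution of the first $n$ factors, and put
\[
M_n=\prod_{j=1}^n\#B_j,\qquad I_n=\bz^d\cap\bR_n^{\mathtt T}[0,1)^d .
\]
The atoms $\sum_{k\le n}\bR_k^{-1}b_k$ of $\mu_n$ lie in $\bR_n^{-1}\bz^d$, and $I_n$ is a complete set of representatives of $\bz^d/\bR_n^{\mathtt T}\bz^d$. The only hypothesis we need is that, for some constant $\kappa$,
\begin{equation}\label{eq_H}
\mu_n(x+\bz^d)\le\frac{\kappa}{M_n}\qquad(x\in\br^d,\ n\ge1).
\end{equation}

\begin{remark}\label{rem_residues}
The standing assumption of \cite{DEL21} is that the elements of each $B_j$ are distinct modulo $R_j\bz^d$. It gives \eqref{eq_H} with $\kappa=1$. Indeed, if $\sum_{k\le n}\bR_k^{-1}(b_k-b_k')\in\bz^d$, then multiplying by $\bR_n$ gives $b_n-b_n'\in R_n\bz^d$. So $b_n=b_n'$, and by induction $b_k=b_k'$ for all $k\le n$.
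\end{remark}

The next lemma carries the tight frame identity of \cite[Lemma 2.4]{DEL21} over to $L^2(\mu)$. It is a discrete relative of estimates of Strichartz \cite{Str90}.

\begin{lemma}\label{lem_bessel}
If \eqref{eq_H} holds, then $E(I_n)$ has Bessel bound $\kappa\,\#I_n/M_n$ in $L^2(\mu)$.
\end{lemma}

\begin{proof}
The functions $e_\lambda$, $\lambda\in I_n$, are the distinct characters of the group $\Gamma=\bR_n^{-1}\bz^d/\bz^d$, which has order $\#I_n$. Let $P=\sum_{\lambda\in I_n}c_\lambda e_\lambda$. This function is $\bz^d$-periodic, so for every $y$, \eqref{eq_H} and Parseval's identity on $\Gamma$ give
\[
\int|P(x+y)|^2\,d\mu_n(x)\le\frac\kappa{M_n}\sum_{x\in\Gamma}|P(x+y)|^2=\frac{\kappa\,\#I_n}{M_n}\sum_{\lambda\in I_n}|c_\lambda|^2 .
\]
Now integrate in $y$ with respect to $\mu_{>n}$.
\end{proof}

\begin{theorem}\label{thm_general}
Assume \eqref{eq_H} and let $0<\epsilon<1$. There are $\Lambda\subset\bz^d$ and $t_1,t_2,\ldots\in\bz^d$ such that $E(\Lambda)$ is a Riesz sequence in $L^2(\mu)$ with bounds $1-\epsilon$, $1+\epsilon$, and
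\begin{equation}\label{eq_count}
\#\big(\Lambda\cap(t_n+I_n)\big)\ge\frac{\epsilon^2}{33\kappa}\,M_n\qquad(n\ge1).
\end{equation}
In particular, $\Lambda$ is infinite.
\end{theorem}

\begin{proof}
Let $G$ be the Gram matrix of the unit vectors $e_\lambda\in L^2(\mu)$, $\lambda\in\bz^d$. By Lemmas \ref{lem_select} and \ref{lem_bessel}, each $I_n$ contains an $\epsilon$-admissible set $S_n$ with $\#S_n\ge\epsilon^2M_n/(33\kappa)$.

We claim that \emph{if $F$ and $S$ are $\epsilon$-admissible, then so is $F\cup(t+S)$ for some $t\in\bz^d$.} Consider the matrix
\[
X_t=\big(\ip{e_{t+s}}{e_\lambda}\big)_{\lambda\in F,\,s\in S}=\big(\ip{e_t}{e_{\lambda-s}}\big)_{\lambda\in F,\,s\in S}.
\]
Bounding its norm by the Hilbert--Schmidt norm and using Lemma \ref{lem_bessel}, we get
\[
\frac1{\#I_m}\sum_{t\in I_m}\|X_t\|^2\le\sum_{\lambda\in F}\sum_{s\in S}\frac1{\#I_m}\sum_{t\in I_m}|\ip{e_t}{e_{\lambda-s}}|^2\le\frac{\kappa\,\#F\,\#S}{M_m}.
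\]
The right side tends to $0$ as $m\to\infty$. So we can choose $t$ with
\[
\max\{\|G_F-\Id\|,\|G_S-\Id\|\}+\|X_t\|<\epsilon .
\]
No entry of $X_t$ equals $1$, so $F$ and $t+S$ are disjoint. Since $G_{t+S}=G_S$, the matrix
\[
G_{F\cup(t+S)}-\Id=\begin{pmatrix}G_F-\Id&0\\0&G_S-\Id\end{pmatrix}+\begin{pmatrix}0&X_t\\X_t^*&0\end{pmatrix}
\]
has norm less than $\epsilon$. This proves the claim.

Starting from $F_0=\emptyset$, the claim gives $\epsilon$-admissible sets $F_n=F_{n-1}\cup(t_n+S_n)$. Their union $\Lambda$ satisfies \eqref{eq_count}. Every finite subset of $\Lambda$ lies in some $F_n$, which gives the Riesz bounds.
\end{proof}

\subsection{Riesz sequences of maximal Beurling dimension}
Now let $B_j=B$ and $R_j=R=\rho O$ for all $j$, with $\rho>1$ and $O$ orthogonal. Put
\[
N=\#B,\qquad\alpha=\log_\rho N,\qquad\tau_b(x)=R^{-1}(x+b)\quad(b\in B).
\]
Then $\mu$ is the self-similar measure of the maps $\tau_b$ with equal weights, and it is supported on their attractor $K$. The normalization $0\in B$ is harmless, since translating $B$ only translates $\mu$. It gives $0\in K$. For a word $w=b_1\dots b_n$, the map $\tau_w=\tau_{b_1}\circ\dots\circ\tau_{b_n}$ satisfies
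\[
\tau_w(x)=R^{-n}x+\tau_w(0),\qquad\mu(\tau_wK)\ge N^{-n},
\]
and $\mu_n$ is the average of the $N^n$ point masses at the points $\tau_w(0)\in K$. Of the \emph{no-overlap condition} of \cite{DEL21} we use only the first level:
\begin{equation}\label{eq_overlap}
\mu(\tau_bK\cap\tau_{b'}K)=0\qquad(b,b'\in B,\ b\ne b').
\end{equation}

\begin{definition}
The \emph{upper Beurling density} of order $s$ and the \emph{Beurling dimension} of $\Lambda\subset\br^d$ are
\[
D_s^+(\Lambda)=\limsup_{h\to\infty}\,\sup_{x\in\br^d}\frac{\#\{\lambda\in\Lambda:|\lambda-x|<h\}}{h^s},\qquad
\dim_B\Lambda=\sup\{s:D_s^+(\Lambda)>0\}.
\]
\end{definition}

The upper estimate in the following theorem is due to \cite{DHSW11}. We include its short proof.

\begin{theorem}\label{thm_main}
Let $\mu$ be a self-similar measure as above. Assume that \eqref{eq_overlap} holds, or that the elements of $B$ are distinct modulo $R\bz^d$. For every $0<\epsilon<1$ there is $\Lambda\subset\bz^d$ such that $E(\Lambda)$ is a Riesz sequence in $L^2(\mu)$ with bounds $1-\epsilon$, $1+\epsilon$, and
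\[
0<D_\alpha^+(\Lambda)<\infty .
\]
In particular, $\dim_B\Lambda=\log_\rho\#B$. No exponential Bessel sequence in $L^2(\mu)$ has larger Beurling dimension.
\end{theorem}

\begin{proof}
We first check \eqref{eq_H}. For distinct residues, this is Remark \ref{rem_residues}. Assume \eqref{eq_overlap}, and suppose that $\tau_w(0)=\tau_{w'}(0)$ for two different words of the same length. Then $\tau_w=\tau_{w'}$. After cancelling a common initial segment, we may assume that $w$ and $w'$ have different first letters $b$ and $b'$. But then $\tau_bK\cap\tau_{b'}K$ contains $\tau_wK$, which has positive measure, a contradiction. So each atom of $\mu_n$ has mass $N^{-n}$. The atoms lie in $K$, so \eqref{eq_H} holds with $\kappa=\#((K-K)\cap\bz^d)$.

Take $\Lambda$ from Theorem \ref{thm_general}. The set $t_n+I_n$ lies in the open ball of radius $\sqrt d\,\rho^n$ about $t_n$, and $M_n=N^n=\rho^{n\alpha}$. Thus \eqref{eq_count} gives
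\[
D_\alpha^+(\Lambda)\ge\frac{\epsilon^2}{33\,\kappa\,d^{\alpha/2}}>0 .
\]

Finally, let $E(\Lambda')$ be any Bessel sequence, with bound $D$. Put $r=\max_{y\in K}|y|$ and $h_n=\rho^n/(6r)$. Let $F$ be a finite subset of $\Lambda'$ lying within distance $h_n$ of a point $x$. For $\lambda\in F$ and $y\in R^{-n}K$ we have $|\ip{\lambda-x}{y}|\le1/6$, so $\operatorname{Re}e_{\lambda-x}(y)\ge1/2$. Since $\mu(R^{-n}K)\ge N^{-n}$,
\[
\frac{(\#F)^2}{4N^n}\le\int\Big|\sum_{\lambda\in F}e_{\lambda-x}\Big|^2d\mu=\Big\|\sum_{\lambda\in F}e_\lambda\Big\|^2\le D\,\#F .
\]
Hence $\#F\le4DN^n=4D(6rh_n)^\alpha$. As $h_{n+1}=\rho h_n$, it follows that $D_\alpha^+(\Lambda')<\infty$, and so $D_s^+(\Lambda')=0$ for $s>\alpha$. This applies in particular to $\Lambda'=\Lambda$.
\end{proof}

\begin{example}
For the middle-third Cantor measure, $R=3$, $B=\{0,2\}$ and $\kappa=1$. We obtain a Riesz sequence with bounds $1\pm\epsilon$ which, for every $n$, has at least $\epsilon^22^n/33$ frequencies in some block of $3^n$ consecutive integers.
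\end{example}

\section{Exactness of frame and Riesz sequence towers}

In this section $\mu$ is as in \eqref{eq_mu}, and the elements of each $B_j$ are distinct modulo $R_j\bz^d$. Let $L_j\subset\bz^d$ be finite sets containing $0$, and let
\[
\mathcal F_j=(\#B_j)^{-1/2}\big(e_\ell(R_j^{-1}b)\big)_{b\in B_j,\,\ell\in L_j}.
\]
Let $0<C_j\le D_j$, with $C=\prod C_j$ and $D=\prod D_j$ positive and finite. The triples $(R_j,B_j,L_j)$ form a \emph{Riesz sequence tower} if $C_j\|c\|^2\le\|\mathcal F_jc\|^2\le D_j\|c\|^2$ for all $j$ and $c$. They form a \emph{frame tower} if the same inequalities hold for $\mathcal F_j^*$. Put
\[
\Lambda_n=L_1+\bR_1^{\mathtt T}L_2+\dots+\bR_{n-1}^{\mathtt T}L_n,\qquad
\Lambda=\bigcup_n\Lambda_n,\qquad
\delta=\inf_n\inf_{\lambda\in\Lambda_n}|\widehat{\mu_{>n}}(\lambda)|^2,
\]
where $\widehat\nu(\lambda)=\int e_{-\lambda}\,d\nu$. As is implicit in \cite{DEL21}, frequencies are indexed by their digit strings, so any repetitions are counted. The \emph{no-overlap condition} says that, for each $n$, the translates of $\operatorname{supp}\mu_{>n}$ by the atoms of $\mu_n$ meet pairwise in $\mu$-null sets.

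The next theorem collects Theorems 3.3, 4.1 and 4.4 of \cite{DEL21}. For the Riesz and frame bounds we follow the outline given there, shortened by the Cooley--Tukey factorization of Fourier matrices and by a dominated convergence argument in the manner of \cite{Str00}. The statements on exactness are then immediate consequences.

\begin{theorem}\label{thm_towers}
\leavevmode
\begin{enumerate}
\item[(i)] For a Riesz sequence tower, $E(\Lambda)$ is a Riesz sequence in $L^2(\mu)$ with bounds $C,D$. It is incomplete if $\#L_j<\#B_j$ for some $j$.
\item[(ii)] For a frame tower with no overlap and $\delta>0$, $E(\Lambda)$ is a frame for $L^2(\mu)$ with bounds $C,D$. It is a Riesz basis if $\#L_j=\#B_j$ for all $j$. Otherwise it remains a frame after the removal of a suitable infinite subfamily.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $T_n=M_n^{-1/2}(e_\lambda(x))_{x,\lambda}$, where $x$ runs over the atoms of $\mu_n$ and $\lambda$ over $\Lambda_n$. Write $x=x'+\bR_n^{-1}b$ and $\lambda=\lambda'+\bR_{n-1}^{\mathtt T}\ell$, with $x'$ and $\lambda'$ of level $n-1$. Since $\bR_{n-1}x'\in\bz^d$,
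\[
e_\lambda(x)=e_{\lambda'}(x')\,e_{\lambda'}(\bR_n^{-1}b)\,e_\ell(R_n^{-1}b).
\]
That is, $T_n=(T_{n-1}\otimes\Id)\,U_n\,(\Id\otimes\mathcal F_n)$ with $U_n$ diagonal and unitary. By induction, $T_n$ (for a Riesz sequence tower) or $T_n^*$ (for a frame tower) satisfies the defining inequalities with bounds $\prod_{j\le n}C_j$ and $\prod_{j\le n}D_j$.

\smallskip

(i) For finitely supported $c$ and large $n$, we have $\|T_nc\|^2=\int|\sum c_\lambda e_\lambda|^2d\mu_n$. Letting $n\to\infty$ gives the Riesz bounds, by weak convergence.

Suppose that $\#L_j<\#B_j$. The functions $\ell\mapsto e_\ell(R_j^{-1}b)$, $b\in B_j$, are distinct characters of $\bz^d$, so they are linearly independent. Hence the columns $(e_\ell(R_j^{-1}b))_b$, $\ell\in\bz^d$, span $\bc^{B_j}$, and we can add an element to $L_j$ while keeping $\mathcal F_j$ injective. The new tower gives a Riesz sequence that properly contains $E(\Lambda)$. So $E(\Lambda)$ is incomplete.

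\smallskip

(ii) The measure $\mu$ is the law of $\sum\bR_j^{-1}b_j$, with independent uniform digits $b_j\in B_j$. By the no-overlap condition, the sum determines the digits almost surely. Thus the functions of finitely many digits form a dense subspace of $L^2(\mu)$, and it suffices to prove the frame inequalities for such a function $f$. For large $n$, we may also regard $f$ as an element of $L^2(\mu_n)$, with the same norm. Let $a_n(\lambda)=\ip{f}{e_\lambda}_{L^2(\mu_n)}$ for $\lambda\in\Lambda_n$, and $a_n(\lambda)=0$ otherwise. The bounds for $T_n^*$ and the independence of the digits give
\begin{gather*}
\|f\|^2\prod_{j\le n}C_j\le\sum_{\lambda\in\Lambda}|a_n(\lambda)|^2\le\|f\|^2\prod_{j\le n}D_j,\\
\ip{f}{e_\lambda}_{L^2(\mu)}=\widehat{\mu_{>n}}(\lambda)\,a_n(\lambda)\qquad(\lambda\in\Lambda_n).
\end{gather*}
Since $|\widehat{\mu_{>n}}|\le1$, we get $\sum_\Lambda|\ip{f}{e_\lambda}|^2\le D\|f\|^2$. Also $|a_n(\lambda)|^2\le\delta^{-1}|\ip{f}{e_\lambda}|^2$, and $a_n(\lambda)\to\ip{f}{e_\lambda}$ because $\widehat{\mu_{>n}}(\lambda)\to1$. Dominated convergence now gives $\sum_\Lambda|\ip{f}{e_\lambda}|^2\ge C\|f\|^2$.

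If every $\mathcal F_j$ is square, then $\mathcal F_j$ and $\mathcal F_j^*$ have the same singular values, so the tower is also a Riesz sequence tower. By (i), the frame $E(\Lambda)$ is a Riesz basis.

Otherwise $\#L_j>\#B_j$ for some $j$. Extend the column of $\mathcal F_j$ indexed by $0$ to a basis consisting of columns, and delete from $L_j$ an index $\ell$ not used in this basis. We still have a frame tower, and $\delta$ has not decreased, so we still obtain a frame. The deleted frequencies are those whose $j$th digit is $\ell$. There are infinitely many of them, since $\#L_k\ge\#B_k\ge2$ for all $k$.
\end{proof}

\end{document}
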